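\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\ang}[1]{\langle #1 \rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A M\"untz--Sz\'asz Theorem for Carleson Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $\{T^{\lambda_k}\varphi\}_{k=1}^\infty$ is complete for every Carleson frame $\{T^k\varphi\}_{k=0}^\infty$ with positive spectrum if and only if $\liminf_n n^{-2}\sum_{k\le n}\lambda_kq^k=0$ for all $q\in(0,1)$. For an individual frame, we locate the threshold of completeness and characterize the subsystems that stay complete after any finite deletion. For arbitrary nonzero complex spectrum, every irrational Beatty sequence preserves completeness, while no set of density zero does so for all frames.
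\end{abstract}

\maketitle

\section{Introduction}

Frames of the form $\{T^k\varphi\}_{k=0}^\infty$ with a normal operator $T$ were discovered in the theory of dynamical sampling \cite{ACMT17}. They were named \emph{Carleson frames} in \cite{CHPS24}, where their extreme redundancy came to light. Krishtal and Miller \cite{KM26} set the goal of understanding the spanning properties of the \emph{Carleson systems} $\{T^\lambda\varphi\}_{\lambda\in\Lambda}$. For positive spectrum, they showed that one time from each interval $[Nk,N(k+1))$ gives a frame, and that the M\"untz--Sz\'asz condition $\sum 1/\lambda=\infty$ gives completeness. For spectrum in a sector $|\arg z|\le c<\pi$, they obtained completeness when the logarithmic block density of $\Lambda$ exceeds $c/\pi$. In this paper, we find the condition that actually governs completeness for positive spectrum, and we show that for suitable $\Lambda$ neither the sector nor the density threshold is needed.

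Later work has mostly concerned stable recovery. Density conditions for the frame property are given in \cite{GP26,KM26b,KMM26}. The last of these papers also extends the sectorial completeness theorem to general invertible operators and shows that the constant $c/\pi$ is sharp. If weights are allowed, logarithmically many well-chosen times give a frame \cite{Wu26a} and even a Riesz basis \cite{KW26}, and superlogarithmically many well-chosen times serve all positive operators at once \cite{Wu26b}. These results produce particular sparse complete systems, but they do not provide a completeness test for a given sparse set. Such a test amounts to a M\"untz theorem in $L^2$ of a discrete measure. The classical condition remains necessary on sets of positive Lebesgue measure \cite{BE97}, but on countable compact sets it does not, and the general problem there was posed as open in \cite{Alm06}.

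Our main result, Theorem \ref{thm:main}, states that $\Lambda=\{\lambda_1<\lambda_2<\cdots\}$ gives a complete system for every Carleson frame with positive spectrum if and only if
\begin{equation}\label{eq:MS}
\liminf_{n\to\infty}\frac1{n^2}\sum_{k=1}^n\lambda_kq^k=0\quad\text{for every }q\in(0,1).
\end{equation}
In particular, every subexponential sequence qualifies. So does every sequence with $\sum\lambda_k^{-1/2}=\infty$, and here $1/2$ cannot be lowered. Theorem \ref{thm:individual} treats a fixed frame and an arbitrary $\Lambda$. Theorem \ref{thm:complex} shows that, for irrational $\alpha>1$, the times $\lfloor k\alpha\rfloor$ preserve the completeness of \emph{every} Carleson frame with nonzero spectrum.

We now fix the notation. A sequence $\ZZ=\{z_j\}_{j\in\N_0}$ in the unit disk $\DD$, where $\N_0=\N\cup\{0\}$, is a \emph{Carleson sequence} if
\begin{equation}\label{eq:carleson}
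\inf_k\prod_{j\ne k}\left|\frac{z_k-z_j}{1-\overline{z_j}z_k}\right|>0.
\end{equation}
Let $D$ be the diagonal operator on $\ell^2(\N_0)$ with entries $z_j$, and let $g=(\sqrt{1-|z_j|^2})_{j\in\N_0}$. By \cite[Theorem~3.16]{ACMT17}, $\{D^kg\}_{k=0}^\infty$ is a frame. Every Carleson frame takes this form after a bounded invertible change of coordinates, so we work with $D$ and $g$ only. We always assume that $z_j\ne0$.

A positive Carleson sequence will be listed in increasing order and written as $z_j=e^{-\mu_j}$. For an increasing positive sequence, \eqref{eq:carleson} is equivalent to
\begin{equation}\label{eq:q}
\mu_j\le q\mu_{j-1},\quad j\in\N,
\end{equation}
with some $q\in(0,1)$; see \cite[Theorem~9.2]{Duren70}. We shall often use the following classical consequence of Rolle's theorem \cite[Chapter~3]{BE95}.

\begin{prop}\label{prop:zeros}
A nontrivial real linear combination of $r$ distinct real exponentials has at most $r-1$ real zeros, counted with multiplicity. Hence, given $r-1$ distinct real points, there is such a combination vanishing at them, and it is unique up to a factor. It changes sign at these points, it has no other zeros, and none of its coefficients is zero.
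\end{prop}

Section \ref{sec:complete} proves completeness by a quantitative form of Rolle's theorem. Section \ref{sec:incomplete} proves the converse by estimating the solutions of the finite sections of the problem. The zero counting there is in the tradition of the comparison theorems for Descartes systems \cite[Chapter~3]{BE95}. Section \ref{sec:MS} combines the two halves, and Section \ref{sec:complex} deals with complex spectrum. Two things are left open: the borderline pairs $(\ZZ,\Lambda)$ in Theorem \ref{thm:individual}(1)--(2), and a description of all the sets that are universal for complex spectrum.

\section{Carleson Systems: Completeness}\label{sec:complete}

In this section and the next two, the spectrum is positive. For $f\in\ell^2(\N_0)$, consider the entire function
\begin{equation}\label{eq:psi}
\psi(t)=\ang{D^tg,f}=\sum_{j=0}^\infty\beta_je^{-\mu_jt},\qquad \beta_j=\overline{f_j}\sqrt{1-z_j^2},
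\end{equation}
and note that $\beta\in\ell^1$. If $\psi\equiv0$, then $f=0$ by the frame property. Thus the system $\{D^\lambda g\}_{\lambda\in\Lambda}$ is complete whenever $\Lambda\subset[0,\infty)$ has a finite accumulation point. It is incomplete when $\Lambda$ is finite, and translating $\Lambda$ does not affect completeness because $D$ is invertible. We may therefore assume that
\[
\Lambda=\{\lambda_k\}_{k\in\N},\qquad 0<\lambda_1<\lambda_2<\cdots.
\]
The $k$-th time will be compared with the $k$-th gap of the spectrum. We put
\[
h_k=\mu_{k-1}-\mu_k,\qquad x_k=\lambda_kh_k=\lambda_k\log\frac{z_k}{z_{k-1}},
\]
and define
\begin{equation}\label{eq:GL}
G_n=\sum_{k=1}^nx_k,\qquad L_n=\frac12\log\frac{\mu_0}{\mu_n}+\sum_{k=1}^n\log^+\frac1{x_k}.
\end{equation}
By \eqref{eq:q}, we have
\begin{equation}\label{eq:basic}
(1-q)\mu_{k-1}\le h_k\le\mu_{k-1},\qquad L_n\ge\frac n2\log\frac1q.
\end{equation}

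The following lemma does not require \eqref{eq:q}.

\begin{lem}\label{lem:rolle}
Let $\mu_0>\mu_1>\dots>0$, let $\beta\in\ell^1$ be real, and suppose that $\psi(t)=\sum_j\beta_je^{-\mu_jt}$ vanishes at $\lambda_1,\dots,\lambda_n$. Then
\[
|\psi(t)|\le e^{\mu_n\lambda_n}\prod_{k=1}^n\frac{\mu_{k-1}(e^{x_k}-1)}{h_k}\;\sum_{j\ge n}|\beta_j|,\qquad t\in[0,\lambda_1].
\]
\end{lem}

\begin{proof}
Let $\psi_0=\psi$ and $\psi_k=\psi_{k-1}'+\mu_{k-1}\psi_{k-1}$. Then
\[
\psi_n(t)=\sum_{j\ge n}\beta_j\prod_{i<n}(\mu_i-\mu_j)e^{-\mu_jt},
\]
so $|\psi_n|\le\mu_0\cdots\mu_{n-1}\sum_{j\ge n}|\beta_j|$ on $[0,\infty)$.

By Rolle's theorem for $e^{\mu_{k-1}t}\psi_{k-1}(t)$, the function $\psi_k$ has a zero between any two zeros of $\psi_{k-1}$. Starting from $\lambda_1,\dots,\lambda_n$ and recording the smallest zero obtained at each stage, we find points $\lambda_1=\xi_1<\dots<\xi_n$ with $\xi_k\le\lambda_k$ and $\psi_{k-1}(\xi_k)=0$. Hence
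\[
\psi_{k-1}(t)=-\int_t^{\xi_k}e^{\mu_{k-1}(u-t)}\psi_k(u)\,du.
\]
For $t_0\in[0,\lambda_1]$, iteration gives
\[
|\psi(t_0)|\le\int\exp\Big(\sum_{k=1}^n\mu_{k-1}(t_k-t_{k-1})\Big)|\psi_n(t_n)|\,dt_1\cdots dt_n,
\]
where the integral is over $t_{k-1}\le t_k\le\xi_k$, $1\le k\le n$. The sum in the exponent equals $-\mu_0t_0+\sum_kh_kt_k+\mu_nt_n$, which is at most $\sum_kh_kt_k+\mu_n\lambda_n$. It remains to enlarge the domain of integration to $\prod_k[0,\lambda_k]$.
\end{proof}

\begin{thm}\label{thm:complete}
If $\sup_n\big(L_n-G_n-n\log\frac1{1-q}\big)=\infty$, then the system $\{D^\lambda g\}_{\lambda\in\Lambda}$ is complete.
\end{thm}

\begin{proof}
Let $A_n$ be the expression under the supremum, and let $f$ be orthogonal to the system. We may assume that $f$ is real. By the Cauchy--Schwarz inequality, the coefficients in \eqref{eq:psi} satisfy
\[
\sum_{j\ge n}|\beta_j|\le\|f\|\sqrt{2\mu_n/(1-q)}.
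\]
Since $e^x-1\le e^x\min(1,x)$ for $x>0$, Lemma \ref{lem:rolle} and \eqref{eq:basic} give
\[
|\psi(t)|\le C\exp(\mu_n\lambda_n-A_n),\qquad t\in[0,\lambda_1],
\]
with $C$ independent of $n$.

Choose a subsequence along which $A_n\to\infty$ and $A_n>A_{n-1}$. The last inequality implies $x_n<\frac12\log(\mu_{n-1}/\mu_n)+\log^+(1/x_n)$. If $x_n\ge1$, it follows that $\lambda_nh_n<h_n/(2\mu_n)$, that is, $\mu_n\lambda_n<1/2$. If $x_n<1$, then $\mu_n\lambda_n<\mu_n/h_n\le q/(1-q)$. Thus $\mu_n\lambda_n$ is bounded along the subsequence. Consequently $\psi=0$ on $[0,\lambda_1]$, and so $f=0$.
\end{proof}

\section{Carleson Systems: Incompleteness}\label{sec:incomplete}

In this section, we show that Theorem \ref{thm:complete} is nearly reversible. Fix $n\in\N$. By Proposition \ref{prop:zeros}, there are unique real numbers $\beta_0=1,\beta_1,\dots,\beta_n$, all nonzero, such that
\begin{equation}\label{eq:section}
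\sum_{j=0}^n\beta_je^{-\mu_j\lambda_k}=0,\qquad 1\le k\le n.
\end{equation}
Put $w_j=|\beta_j|$. We need a bound on $w_m$ that is uniform in $n$. We obtain it by estimating each ratio $w_i/w_{i-1}$, first removing the influence of the earlier times and then that of the much later ones.

Let $\mathcal E_l$ be the real span of the functions $\mu\mapsto e^{-\lambda_k\mu}$, $l\le k\le n$. For $1\le i\le n$, let $P_i\in\mathcal E_i$ vanish at $\mu_{i+1},\dots,\mu_n$ and satisfy $P_i(\mu_i)=1$.

\begin{lem}\label{lem:drop}
We have $w_i/w_{i-1}\le P_i(\mu_{i-1})$.
\end{lem}

\begin{proof}
For $1\le l\le i$, let $p_l\in\mathcal E_l$ vanish at the $n-l$ points $\mu_{l-1},\dots,\mu_{i-2}$ and $\mu_{i+1},\dots,\mu_n$, with $p_l(\mu_i)=1$. Then $p_i=P_i$, and each $p_l$ is positive on $[\mu_i,\mu_{i-1}]$. By \eqref{eq:section}, $\sum_j\beta_jp_1(\mu_j)=0$, so $w_i/w_{i-1}=p_1(\mu_{i-1})$.

For $l<i$, the difference $p_{l+1}-p_l\in\mathcal E_l$ vanishes at the $n-l$ points $\mu_l,\dots,\mu_{i-2}$ and $\mu_i,\dots,\mu_n$. At $\mu_{l-1}$ it equals $p_{l+1}(\mu_{l-1})\ne0$. By Proposition \ref{prop:zeros}, the functions $p_{l+1}-p_l$ and $p_{l+1}$ change sign at the same points of $[\mu_{i-1},\mu_{l-1}]$. They therefore have the same sign at $\mu_{i-1}$, which means that $p_{l+1}(\mu_{i-1})>p_l(\mu_{i-1})$.
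\end{proof}

The next lemma says that, to the right of its zeros, an exponential sum grows no faster than a polynomial whose degree counts only the small exponents.

\begin{lem}\label{lem:peel}
Let $0<a_1<\dots<a_r$, and let $Q(\mu)=1+\sum_{k=1}^rc_ke^{-a_k\mu}$ be real and vanish at $\nu_1>\dots>\nu_r$. Suppose that $0\le p\le r$, $\nu_1<u<s<t$, and
\[
\kappa:=\frac1{s-u}\sum_{k=p+1}^r\frac1{a_k}<1.
\]
Then
\[
\frac{Q(t)}{Q(s)}\le\frac1{1-\kappa}\prod_{j=1}^p\frac{t-\nu_j}{u-\nu_j}.
\]
\end{lem}

\begin{proof}
Put $a_0=0$, $Q_r=Q$, and $Q_{k-1}=Q_k+Q_k'/a_k$. The function $Q_k$ has exponents $a_0,\dots,a_k$ and constant term $1$. By Rolle's theorem and Proposition \ref{prop:zeros}, it has exactly $k$ real zeros, the $j$-th largest of which is at most $\nu_j$. For $k\ge1$, all the zeros of $Q_k'$ lie between those of $Q_k$. Hence each $Q_k$ is positive and nondecreasing on $[u,\infty)$. In particular, $Q_{k-1}\ge Q_k$ there, and
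\begin{equation}\label{eq:up}
Q(t)\le Q_p(t).
\end{equation}

Solving $Q_k'+a_kQ_k=a_kQ_{k-1}$ and using $Q_k(u)>0$, we get
\[
Q_k(\mu)\ge\int_0^{\mu-u}a_ke^{-a_kv}Q_{k-1}(\mu-v)\,dv,\qquad\mu\ge u.
\]
Let $S$ be a sum of independent exponential random variables with means $1/a_{p+1},\dots,1/a_r$. Iterating the last inequality and applying Markov's inequality, we obtain
\begin{equation}\label{eq:down}
Q(s)\ge\mathbb E\big[Q_p(s-S)\mathbf 1_{\{S\le s-u\}}\big]\ge(1-\kappa)Q_p(u).
\end{equation}

It remains to compare $Q_p(t)$ with $Q_p(u)$ for $p\ge1$. Let $\nu_1'>\dots>\nu_p'$ be the zeros of $Q_p$. Then $Q_p(\mu)$ is a constant multiple of $\det[e^{-\nu_j'a_k}]_{j,k=0}^p$, where $\nu_0'=\mu$. Multiply the $k$-th column by $e^{\mu a_k}$, subtract from each column the preceding one, and expand along the first row. This gives the standard interlacing formula
\[
Q_p(\mu)=c\prod_{j=1}^p(\mu-\nu_j')\int e^{-\mu\sum_{k=1}^p(a_k-b_k)}\det[e^{-\nu_j'b_k}]_{j,k=1}^p\,db,
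\]
with integration over the box $\prod_k(a_{k-1},a_k)$. By Proposition \ref{prop:zeros}, the determinant in the integrand has constant sign on the box. So $Q_p(\mu)/\prod_j(\mu-\nu_j')$ is positive and nonincreasing on $[u,\infty)$, and
\[
\frac{Q_p(t)}{Q_p(u)}\le\prod_{j=1}^p\frac{t-\nu_j'}{u-\nu_j'}\le\prod_{j=1}^p\frac{t-\nu_j}{u-\nu_j}.
\]
Together with \eqref{eq:up} and \eqref{eq:down}, this proves the lemma.
\end{proof}

Lemma \ref{lem:peel} brings in tails of the M\"untz series, which we must convert into the quantity $L_N$. In the next two lemmas, $\gamma\in(0,1/2]$, and $C$ denotes constants that depend only on $q$ and $\gamma$.

\begin{lem}\label{lem:tails}
Let $N\in\N$ and $\sigma_k=\sum_{l=k}^N1/\lambda_l$. Then
\[
\sum_{k=1}^N\log^+\frac{\sigma_k}{\mu_{k-1}}\le(1+\gamma)\sum_{k=1}^N\log^+\frac1{x_k}+CN.
\]
\end{lem}

\begin{proof}
Write $u_k=\log^+(\sigma_k/\mu_{k-1})$, $U=\sum_ku_k$, and $\mathcal K=\{k:u_k>0\}$. Let $d_k$ be the least $d\ge1$ with $\sigma_{k+d}\le\sigma_k/2$, where $\sigma_{N+1}=0$. Then $\sigma_k\le2d_k/\lambda_k$, and hence
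\begin{equation}\label{eq:uk}
u_k\le\log^+\frac1{x_k}+\log(2d_k).
\end{equation}
If $k\in\mathcal K$ and $d_k>d$, then $k+d\le N$ and
\[
\sigma_{k+d}>\mu_{k-1}/2\ge q^{-d}\mu_{k+d-1}/2.
\]
Thus $u_{k+d}\ge\frac d2\log\frac1q$ provided that $d\ge d_0$ and $d_0$ is large enough. For such $d$, at most $2U/(d\log\frac1q)$ indices $k\in\mathcal K$ have $d_k>d$. Therefore
\begin{align*}
\sum_{k\in\mathcal K}\log d_k&=\sum_{d\ge1}\log\Big(1+\frac1d\Big)\,\#\{k\in\mathcal K:d_k>d\}\\
&\le N\log d_0+\frac{2U}{\log(1/q)}\sum_{d\ge d_0}\frac1{d^2}.
\end{align*}
Increase $d_0=d_0(q,\gamma)$ so that the last term is at most $\gamma U/(1+\gamma)$, and sum \eqref{eq:uk} over $k\in\mathcal K$.
\end{proof}

\begin{lem}\label{lem:coef}
For every $1\le m\le n$, there is an index $N\in[m,n]$ such that
\[
\log\big(w_m\sqrt{\mu_0/\mu_m}\big)\le(1+4\gamma)L_N-(1-\gamma)G_N+CN.
\]
\end{lem}

\begin{proof}
Put
\[
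\eta=\min(\gamma,1-q^\gamma),\qquad A=\frac2{\eta^2q^2},\qquad\tau_k=\sum_{l=k}^n\frac1{\lambda_l},\qquad\tau_{n+1}=0.
\]

\emph{Step 1: a single ratio.} Fix $i\le n$. Divide $[\mu_i,\mu_{i-1}]$ into intervals $[s,t]$ with $q^{-1}\le t/s\le q^{-2}$, which is possible by \eqref{eq:q}. Number them $l=0,1,\dots$ from the left. For one such interval, let $K$ be the least index in $[i,n]$ such that either $K=n$, or
\[
\lambda_{K+1}\ge2\lambda_i\quad\text{and}\quad2\tau_{K+1}\le\eta^2s.
\]
We apply Lemma \ref{lem:peel} to the appropriate multiple of $e^{\lambda_i\mu}P_i(\mu)$, with
\[
a_k=\lambda_{i+k}-\lambda_i,\qquad\nu_j=\mu_{i+j},\qquad p=K-i,\qquad u=(1-\eta)s.
\]
Since $1-\eta\ge\sqrt q$ and $s\ge q^{-l}\mu_i$, we have $\nu_j/u\le q^{j+l-1/2}<1$. Also, $\kappa\le2\tau_{K+1}/(\eta s)\le\eta$ and $\log\frac1{1-\eta}\le\gamma\log\frac ts$. The lemma gives
\begin{equation}\label{eq:piece}
\log\frac{P_i(t)}{P_i(s)}\le-\lambda_i(t-s)+\big(\gamma+(1+\gamma)p\big)\log\frac ts+E_l,
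\end{equation}
where $E_l=-\sum_{j\ge1}\log(1-q^{j+l-1/2})$. Note that $\sum_lE_l\le C$.

By the minimality of $K$, each $k\in(i,K]$ is of one of two kinds. Either $2\tau_k>\eta^2s$, and then $A\tau_k>t$; or $2\tau_k\le\eta^2s$ and $\lambda_k<2\lambda_i$. Every index of the second kind contributes at least $1/(2\lambda_i)$ to the tail $\tau_k$ of the first such index, so there are at most $\eta^2\lambda_is$ of them. With $n_i(\mu)=\#\{k\in(i,n]:A\tau_k>\mu\}$, we get
\[
p\log\frac ts\le\eta^2\lambda_i(t-s)+\int_s^tn_i(\mu)\frac{d\mu}\mu.
\]
Insert this into \eqref{eq:piece} and sum over the intervals. Since $(1+\gamma)\eta^2\le\gamma$, Lemma \ref{lem:drop} yields
\[
\log\frac{w_i}{w_{i-1}}\le-(1-\gamma)x_i+\gamma\log\frac{\mu_{i-1}}{\mu_i}+(1+\gamma)\int_{\mu_i}^{\mu_{i-1}}n_i(\mu)\frac{d\mu}\mu+C.
\]

\emph{Step 2: summation.} Sum over $i\le m$. A given $k$ is counted only when $i<k$ and $\mu<A\tau_k$. Hence
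\begin{equation}\label{eq:wm}
\log w_m\le-(1-\gamma)G_m+\gamma\log\frac{\mu_0}{\mu_m}+(1+\gamma)\Sigma+Cm,
\end{equation}
where
\[
\Sigma=\sum_{k=1}^n\log^+\frac{A\tau_k}{\max(\mu_{k-1},\mu_m)}.
\]
Let $N$ be the largest index in $[m,n]$ such that either $N=m$ or $\lambda_N\mu_m\le3A(N-m)^{3/2}$. As $\sum_{d\ge1}d^{-3/2}<3$, we have $A\tau_{N+1}\le\mu_m$. So the terms of $\Sigma$ with $k>N$ vanish. For $k\le N$, we have $A\tau_k\le A\sigma_k+\mu_m$ with $\sigma_k$ as in Lemma \ref{lem:tails}, so the $k$-th term is at most $\log(1+A)+\log^+(\sigma_k/\mu_{k-1})$. Lemma \ref{lem:tails} and \eqref{eq:wm} now give
\begin{equation}\label{eq:almost}
\log\big(w_m\sqrt{\mu_0/\mu_m}\big)\le(1+3\gamma)L_N-(1-\gamma)G_m+CN.
\end{equation}

\emph{Step 3: replacing $G_m$ by $G_N$.} Suppose that $d=N-m\ge1$. Then $G_N-G_m\le\lambda_N\mu_m\le3Ad^{3/2}$. Moreover, $x_{m+1+l}\le3Ad^{3/2}q^l$ for $0\le l<d$, so that
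\[
L_N\ge\frac{d(d-1)}2\log\frac1q-d\log(3Ad^{3/2}).
\]
The right side grows like $d^2$, and $L_N\ge0$. Hence $G_N-G_m\le\gamma L_N+C$, and the lemma follows from \eqref{eq:almost}.
\end{proof}

\begin{thm}\label{thm:incomplete}
For every $\varepsilon>0$, there is a constant $C_\varepsilon=C(q,\varepsilon)$ with the following property. If
\[
\sup_n\big((1+\varepsilon)L_n-G_n+C_\varepsilon n\big)<\infty,
\]
then the system $\{D^\lambda g\}_{\lambda\in\Lambda}$ is not complete.
\end{thm}

\begin{proof}
Choose $\gamma\in(0,1/2]$ with $1+4\gamma\le(1-\gamma)(1+\varepsilon)$. Put $C_\varepsilon=(C+1)/(1-\gamma)$, where $C$ comes from Lemma \ref{lem:coef}. Under the hypothesis, the bound in that lemma is at most a constant minus $N$. Hence the solutions of \eqref{eq:section} satisfy
\[
|\beta_m|\le Me^{-m}\sqrt{\mu_m},\qquad0\le m\le n,
\]
with $M$ independent of $m$ and $n$.

Extend these solutions by zero and pass to a coordinatewise limit along a subsequence of $n$. The limit $\beta$ obeys the same bound and has $\beta_0=1$. By dominated convergence, $\sum_j\beta_je^{-\mu_j\lambda_k}=0$ for all $k$. Since $1-z_j^2\ge2z_0^2\mu_j$, the numbers $f_j=\beta_j/\sqrt{1-z_j^2}$ form a nonzero vector in $\ell^2(\N_0)$ that is orthogonal to the system.
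\end{proof}

\section{M\"untz--Sz\'asz Conditions for Carleson Frames}\label{sec:MS}

We first apply Theorems \ref{thm:complete} and \ref{thm:incomplete} to a fixed frame. With $G_n$ and $L_n$ as in \eqref{eq:GL}, put
\[
\varrho(\Lambda)=\limsup_{n\to\infty}\frac{L_n}{G_n}\in[0,\infty].
\]
We write $\Lambda_r$ for the sequence $\{\lambda_{k+r}\}_{k\in\N}$.

\begin{thm}\label{thm:individual}
Let $\ZZ\subset(0,1)$ be a Carleson sequence satisfying \eqref{eq:q}.
\begin{enumerate}
\item There is a constant $\Gamma\ge1$, depending only on $q$, such that $\{D^\lambda g\}_{\lambda\in\Lambda}$ is complete if $\varrho(\Lambda)>\Gamma$ and incomplete if $\varrho(\Lambda)<1/\Gamma$.
\item If $(G_n+L_n)/n\to\infty$, then \textup{(1)} holds with $\Gamma=1$. This is the case for every $\Lambda$ when $(1-z_n)^{1/n}\to0$.
\item The system $\{D^{a\lambda}g\}_{\lambda\in\Lambda}$ is complete for all $a>0$ if and only if $\varrho(\Lambda)=\infty$.
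\item The system $\{D^\lambda g\}_{\lambda\in\Lambda}$ remains complete after the removal of any finite set of its elements if and only if $\varrho(\Lambda_r)=\infty$ for all $r\in\N_0$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $c_0=\log\frac1{1-q}$, $B=2c_0+2$, and $\Gamma\ge Be^B$. Suppose that $L_n>\Gamma G_n$. By the inequality of arithmetic and geometric means, $L_n\ge n\log(n/G_n)$. If $L_n\le Bn$, then $G_n<ne^{-B}$, and so $L_n>Bn$, a contradiction. Thus $L_n>Bn$, and
\[
L_n-G_n-c_0n\ge L_n/2-c_0n\ge n.
\]
Hence Theorem \ref{thm:complete} applies when $\varrho(\Lambda)>\Gamma$. On the other hand, with $C_1$ the constant of Theorem \ref{thm:incomplete} for $\varepsilon=1$, \eqref{eq:basic} gives $2L_n+C_1n\le\Gamma L_n$ if $\Gamma=\Gamma(q)$ is large enough. So that theorem applies when $\varrho(\Lambda)<1/\Gamma$.

(2) If $\varrho(\Lambda)>1$, then $L_n-G_n\ge c(G_n+L_n)$ for some $c>0$ and infinitely many $n$. If $\varrho(\Lambda)<1$, then $G_n-(1+\varepsilon)L_n\ge c(G_n+L_n)$ for some $\varepsilon,c>0$ and all large $n$. In both cases, the terms linear in $n$ in Theorems \ref{thm:complete} and \ref{thm:incomplete} are negligible.

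(3) Replacing $\Lambda$ by $a\Lambda$ multiplies $G_n$ by $a$ and changes $L_n$ by at most $n|\log a|$. By \eqref{eq:basic}, $L_n$ thus changes by a bounded factor, so $\varrho(\Lambda)=\infty$ implies $\varrho(a\Lambda)=\infty$. For $a\ge1$, we also have $\varrho(a\Lambda)\le\varrho(\Lambda)/a$. Both implications now follow from (1).

(4) Sufficiency follows from (1), since every cofinite subset of $\Lambda$ contains some $\Lambda_r$. Conversely, suppose that $\varrho(\Lambda_r)<\infty$. After renaming, we may take $r=0$, and then $G_n\to\infty$. Let $s$ be so large that $a:=(1-q)q^{-s}\ge1$. By \eqref{eq:basic}, $\lambda_{k+s}h_k\ge ax_{k+s}$. The quantities $G_n'$ and $L_n'$ associated with $\Lambda_s$ therefore satisfy
\[
G_n'\ge a(G_{n+s}-G_s),\qquad L_n'\le L_{n+s}.
\]
Hence $\varrho(\Lambda_s)\le\varrho(\Lambda)/a$, which is less than $1/\Gamma$ for large $s$.
\end{proof}

For example, let $\mu_j=1/(j+1)!$ and $\lambda_k=\theta\,k!\log(k+1)$. Then $G_n\sim\theta n\log n$ and $L_n\sim\frac12n\log n$. The system is complete for $\theta<1/2$ and incomplete for $\theta>1/2$.

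We are ready for the main theorem. Its third statement relies on the following result of \cite{CMPP20}. If $T$ is normal and finitely many of its orbits together form a frame, then $T$ has an orthonormal basis of eigenvectors, and its distinct eigenvalues form a finite union of (finite or infinite) Carleson sequences.

\begin{thm}\label{thm:main}
For $0<\lambda_1<\lambda_2<\cdots$, the following are equivalent.
\begin{enumerate}
\item The system $\{D^{\lambda_k}g\}_{k\in\N}$ is complete for every Carleson sequence $\ZZ\subset(0,1)$.
\item For every $q\in(0,1)$,
\[
\liminf_{n\to\infty}\frac1{n^2}\sum_{k=1}^n\lambda_kq^k=0.
\]
\item Whenever $T$ is a positive invertible operator on a Hilbert space and $\{T^k\varphi_i:k\in\N_0,\,1\le i\le r\}$ is a frame, the system $\{T^{\lambda_k}\varphi_i:k\in\N,\,1\le i\le r\}$ is complete.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly, (3) implies (1).

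Suppose that (2) fails. Then there are $q\in(0,1)$ and $c>0$ such that
\begin{equation}\label{eq:fail}
\sum_{k=1}^n\lambda_kq^k\ge cn^2,\qquad n\in\N.
\end{equation}
Take the Carleson sequence with $\mu_j=Mq^j$, where $M(1-q)\lambda_1\ge1$. Then $x_k=M(1-q)q^{k-1}\lambda_k\ge q^{k-1}$, and therefore
\[
G_n\ge M(1-q)cn^2,\qquad L_n\le\frac{n^2}2\log\frac1q.
\]
For large $M$, we get $G_n\ge2L_n+n^2$ for all $n$. By Theorem \ref{thm:incomplete} with $\varepsilon=1$, statement (1) fails.

Finally, assume (2), and let $f$ be orthogonal to the system in (3). Let $\psi(t)$ be the real or the imaginary part of $\ang{T^t\varphi_i,f}$. Then $\psi(t)=\sum_j\beta_je^{-\mu_jt}$ with real $\beta\in\ell^1$, where $e^{-\mu_0}<e^{-\mu_1}<\cdots$ are the distinct eigenvalues of $T$. It suffices to show that $\psi\equiv0$. If the sum is finite, this follows from Proposition \ref{prop:zeros}. Otherwise, the quoted result and \eqref{eq:q} give $\mu_{k-1}\le Mp^{2k}$ for some $M>0$ and $p\in(0,1)$.

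Put $S_n=\sum_{k\le n}\lambda_kp^k$. Then $\lambda_k\mu_{k-1}\le Mp^kS_n$ for $k\le n$, and
\[
\mu_n\lambda_n+\sum_{k\le n}x_k\le\sum_{k\le n}\lambda_k\mu_{k-1}\le MS_n.
\]
Since $e^{x_k}-1\le\lambda_kh_ke^{x_k}$, Lemma \ref{lem:rolle} yields
\[
|\psi(t)|\le\|\beta\|_1\,e^{MS_n}(MS_n)^np^{n(n+1)/2},\qquad t\in[0,\lambda_1].
\]
The right side tends to zero along a subsequence on which $S_n=o(n^2)$. As $\psi$ is entire, $\psi\equiv0$.
\end{proof}

The next corollary compares \eqref{eq:MS} with conditions of a more familiar kind.

\begin{cor}\label{cor:half}
Condition \eqref{eq:MS} holds if $\lambda_k^{1/k}\to1$, and it fails if $\liminf_k\lambda_k^{1/k}>1$. It also holds if $\sum_k\lambda_k^{-1/2}=\infty$. However, it fails for some $\Lambda\subset\N$ with $\sum_k\lambda_k^{-s}=\infty$ for all $s<1/2$.
\end{cor}

\begin{proof}
The first two claims are immediate. Suppose that \eqref{eq:fail} holds, and put $p=\sqrt q$. There is $c'>0$ such that every $n$ can be assigned an index $k\le n$ with $\lambda_kp^k\ge c'n^2$. A given $k$ is assigned to at most $(\lambda_kp^k/c')^{1/2}$ values of $n$, and $\lambda_n\ge\lambda_k$ for each of them. Hence
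\[
\sum_n\lambda_n^{-1/2}\le\sum_k(p^k/c')^{1/2}<\infty.
\]

For the last claim, let $\Lambda$ consist of blocks of consecutive integers. The $m$-th block starts at $R_m$ and has $\lfloor\sqrt{R_m}/\log R_m\rfloor$ elements. Let $N_m$ be the number of elements in the first $m$ blocks, with $N_0=0$. Choose the integers $R_m>2R_{m-1}$ inductively, so large that $R_m2^{-N_{m-1}-1}\ge N_m^2$. For $N_{m-1}<n\le N_m$, the single term $k=N_{m-1}+1$ gives \eqref{eq:fail} with $q=1/2$ and $c=1$. For $s<1/2$, the contribution of the $m$-th block to $\sum\lambda_k^{-s}$ tends to infinity.
\end{proof}

\begin{rem}
Let $N(t)=\#(\Lambda\cap[0,t])$. Weighted frames that work for all positive systems require $N(t)/\log t\to\infty$ \cite{Wu26b}. By Corollary \ref{cor:half}, this condition alone implies \eqref{eq:MS}, but it is not necessary. Indeed, blocks of $\sqrt{R_m}$ consecutive integers placed at $R_m$ satisfy \eqref{eq:MS} however fast $R_m$ grows. On the other hand, the example above shows that even $\limsup_t N(t)\log t/\sqrt t>0$ is not sufficient.
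\end{rem}

\section{Complex Spectrum and Beatty Sequences}\label{sec:complex}

In this section, $\ZZ\subset\DD\setminus\{0\}$ is an arbitrary Carleson sequence and $\Lambda\subset\N_0$. Arithmetic progressions are then unsafe, since two eigenvalues may have the same $N$-th power \cite[Remark~2.6]{KM26}. We show that quasi-periodic sampling removes this obstruction, and all others, at any positive density. Quasi-periodic sets play a similar role for exponential systems \cite{BFLT26,MM10}.

The question is a gap problem for functions with a pseudocontinuation, a subject developed by Aleksandrov \cite{Ale96,Ale97}. Averaging over rotations by roots of unity goes back to his arithmetic approach, and he also showed that such functions can have very sparse Taylor series. An irrational rotation satisfies no exact finite relation, so we use relations that hold with an exponentially small error instead. We also need the Skolem--Mahler--Lech theorem \cite{Lech53}: the zeros in $\N_0$ of a complex linear recurrence sequence form the union of a finite set and finitely many infinite arithmetic progressions.

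We write $\TT$ for the unit circle and $H^2$ for the Hardy space of $\DD$.

\begin{lem}\label{lem:gap}
Let $B$ be a Blaschke product with $B(0)\ne0$. Let $\psi\in\ell^2(\N_0)$, and suppose that $\Psi(w)=\sum_{n\ge0}\psi(n)w^{-n-1}\in L^2(\TT)$ satisfies $B\Psi\in H^2$. Let $\omega\in\TT$ not be a root of unity, and let $I\subset\TT$ be a nonempty open arc. If $\psi(n)=0$ whenever $\omega^n\in I$, then $\psi=0$.
\end{lem}

\begin{proof}
Extend $\Psi$ to $\DD$ as the meromorphic function $(B\Psi)/B$. We may assume that $I$ is shorter than a semicircle. Let $u_0$ be its midpoint, and put $\chi(u)=(1+\overline{u_0}u)/2$ and $\rho=\max_{\TT\setminus I}|\chi|\in(0,1)$. For $M\in\N$, write $\chi(u)^M=\sum_{m=0}^Mc_mu^m$, and define
\[
F_M(w)=\sum_{m=0}^Mc_m\omega^{-m}\Psi(\omega^{-m}w),\qquad B_M(w)=\prod_{m=0}^MB(\omega^{-m}w).
\]
On $\TT$, we have $F_M(w)=\sum_n\chi(\omega^n)^M\psi(n)w^{-n-1}$. Thus $B_MF_M\in H^2$ has norm at most $\rho^M\|\psi\|$.

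Since $B$ is a Blaschke product, the mean of $\log|B|$ over the circle $|w|=r$ tends to $0$ as $r\to1$ \cite[Chapter~2]{Duren70}. Fix $r$ such that this circle contains no zeros of $B$ and the mean exceeds $\frac12\log\rho$. By Weyl's equidistribution theorem, $(M+1)^{-1}\log|B_M|$ converges to this mean uniformly on the circle. Hence, for large $M$, we have $|B_M|\ge\rho^{M/2}$ there, and
\[
|F_M(w)|\le(1-r^2)^{-1/2}\|\psi\|\rho^{M/2},\qquad|w|=r.
\]
Put
\[
\psi_r(n)=\frac1{2\pi i}\oint_{|w|=r}\Psi(w)w^n\,dw,\qquad n\in\N_0.
\]
The same integral with $F_M$ in place of $\Psi$ equals $\chi(\omega^n)^M\psi_r(n)$. Letting $M\to\infty$, we see that $\psi_r(n)=0$ whenever $\omega^n$ lies in the open arc where $|\chi|>\sqrt\rho$. This happens infinitely often in every arithmetic progression.

By the residue theorem, $\psi_r(n)=\sum_zp_z(n)z^n$. Here $z\ne0$ runs over the finitely many poles of $\Psi$ in $|w|<r$, and the $p_z$ are nonzero polynomials. In particular, $\psi_r$ is a linear recurrence sequence. Let $d$ be a common multiple of the differences of the progressions in the Skolem--Mahler--Lech theorem. Every residue class modulo $d$ contains infinitely many zeros of $\psi_r$, so $\psi_r(n)=0$ for all large $n$. The sequences $n^lz^n$ with $z\ne0$ are linearly independent on every half-line, so there are no poles in $|w|<r$.

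Letting $r\to1$, we conclude that $B$ divides $B\Psi$, that is, $\Psi\in H^2$. Since $\Psi$ has only negative frequencies, $\Psi=0$.
\end{proof}

The next lemma shows that, in contrast with Theorem \ref{thm:main}, positive density cannot be dispensed with.

\begin{lem}\label{lem:zero}
If $\Lambda\subset\N_0$ has lower density zero, then there is a Carleson sequence $\ZZ\subset\DD\setminus\{0\}$ for which $\{D^\lambda g\}_{\lambda\in\Lambda}$ is not complete.
\end{lem}

\begin{proof}
Given $d,J\in\N$, call $N\in\N$ \emph{good} if $n+mN\notin\Lambda$ for all $0\le n<d$ and $1\le m\le J$. At most $dJ\,\#(\Lambda\cap[0,d+JY])$ integers $N\le Y$ fail to be good. This number is at most $Y/2$ for arbitrarily large $Y$, so there are arbitrarily large good $N$.

Put $\rho_b=1-2^{-b-1}$ for $b\in\N_0$. We construct integers $N_b$ and sequences $\psi_b$ such that $\psi_b(n+N_b)=\rho_b\psi_b(n)$ and
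\[
e_b:=(\psi_0+\dots+\psi_b)\mathbf 1_\Lambda\quad\text{satisfies}\quad\|e_b\|\le2\cdot4^{-b}.
\]
Write $\ZZ_b=\{z:z^{N_b}=\rho_b\}$ and $B_b(w)=(w^{N_b}-\rho_b)/(1-\rho_bw^{N_b})$. Start with $N_0=1$ and $\psi_0(n)=2^{-n}$.

Given $e_{b-1}$, choose $d$ such that $v=e_{b-1}\mathbf 1_{[0,d)}$ satisfies $\|e_{b-1}-v\|\le4^{-b}$. Choose $J$ with $\rho_b^J\|v\|(1-\rho_b^2)^{-1/2}\le4^{-b}$. Then take a good $N_b\ge d$ so large that
\begin{equation}\label{eq:sep}
|B_b|\ge\rho_b^2\ \text{ on }\bigcup_{a<b}\ZZ_a,\qquad\prod_{a<b}|B_a|\ge\frac12\ \text{ on }\ZZ_b.
\end{equation}
This is possible because, as $N_b\to\infty$, $B_b\to-\rho_b$ in $\DD$ and $\ZZ_b$ approaches $\TT$. Define
\[
\psi_b(n+mN_b)=-\rho_b^mv(n),\qquad0\le n<N_b,\quad m\in\N_0.
\]
The part with $m=0$ cancels $v$. The parts with $1\le m\le J$ vanish on $\Lambda$, and the rest has norm at most $4^{-b}$. So $\|e_b\|\le2\cdot4^{-b}$. Moreover, $\|\psi_b\|\le2^{(b+1)/2}\|e_{b-1}\|$, whence $\sum_b\|\psi_b\|<\infty$.

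Let $\ZZ=\bigcup_b\ZZ_b$; the union is disjoint by \eqref{eq:sep}. For $z\in\ZZ_b$,
\[
(1-|z|^2)|B_b'(z)|=\frac{N_b(1-|z|^2)|z|^{N_b-1}}{1-|z|^{2N_b}}\ge\rho_b\ge\frac12.
\]
Together with \eqref{eq:sep}, this shows that the products in \eqref{eq:carleson} are at least $\frac14\prod_b\rho_b^2>0$. So $\ZZ$ is a Carleson sequence.

Each $\psi_b$ is a linear combination of the sequences $z^n$, $z\in\ZZ_b$. Thus $\psi_b(n)=\ang{D^ng,f_b}$ for a vector $f_b$ supported on the coordinates that correspond to $\ZZ_b$. By the lower frame bound, the series $f=\sum_bf_b$ converges. The supports are disjoint and $f_0\ne0$, so $f\ne0$. Finally, $\ang{D^ng,f}=\lim_be_b(n)=0$ for $n\in\Lambda$.
\end{proof}

\begin{thm}\label{thm:complex}
Let $\alpha>1$. The system $\{D^{\lfloor k\alpha\rfloor}g\}_{k=0}^\infty$ is complete for every Carleson sequence $\ZZ\subset\DD\setminus\{0\}$ if and only if $\alpha$ is irrational. Thus there are subsets of $\N_0$ of arbitrarily small positive density that preserve the completeness of all these frames, and there are none of lower density zero.
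\end{thm}

\begin{proof}
Let $\alpha$ be irrational, let $f$ be orthogonal to the system, and put $\psi(n)=\ang{D^ng,f}$. Let $B$ be the Blaschke product with zeros $\ZZ$. If a vector $f$ is finitely supported, the corresponding function $\Psi$ is a linear combination of the functions $1/(w-z_j)$, so that $B\Psi\in H^2$. By the upper frame bound, the same inclusion holds for every $f$.

If the fractional part of $n/\alpha$ lies in $(1-1/\alpha,1)$, then $n=\lfloor k\alpha\rfloor$ with $k=\lceil n/\alpha\rceil$, and so $\psi(n)=0$. Lemma \ref{lem:gap} with $\omega=e^{2\pi i/\alpha}$ gives $\psi=0$, and therefore $f=0$.

If $\alpha=a/b$ is rational, the set $\{\lfloor k\alpha\rfloor\}$ has period $a$ and misses some residue class modulo $a$. Take a Carleson sequence that contains all the roots of $z^a=2^{-a}$. The sequence equal to $2^{-n}$ on the missed class and to zero elsewhere has the form $\ang{D^ng,f}$ with $f\ne0$, so the system is not complete. The last assertion now follows from Lemma \ref{lem:zero}.
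\end{proof}

\begin{rem}
For irrational $\alpha>N$, each interval $[Nk,N(k+1))$ contains at most one of the numbers $\lfloor l\alpha\rfloor$. So for every $N\in\N$ there is a single choice of $j_k\in\{0,\dots,N-1\}$ for which the systems $\{T^{Nk+j_k}\varphi\}_{k=0}^\infty$ studied in \cite{CHPS24,KM26} are complete for all Carleson frames with nonzero spectrum.
\end{rem}

\end{document}
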